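# A short proof of the eigenvalue asymptotics for a diffusion operator with a small negative inclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Dirichlet operator $-\operatorname{div}(\sigma^\delta\nabla\,\cdot)$ in a 3D domain, where $\sigma^\delta$ is negative in an inclusion of size $\delta$ and positive elsewhere. Chesnel, Claeys and Nazarov showed that its positive eigenvalues approach those of the domain without inclusion. They also showed that its negative eigenvalues are exponentially close to $\delta^{-2}$ times those of a whole-space problem. We deduce both theorems from a single energy inequality in $\mathbb R^3$ that does not involve $\delta$. The argument also improves the rate for the positive eigenvalues, and it shows that the theorem on the negative eigenvalues holds without the injectivity hypothesis of the original work.

## 1. Introduction

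Fix two bounded connected open sets $\Omega,\Xi_-\subset\mathbb R^3$ with $\mathscr C^\infty$ boundaries, both containing the origin $O$, and two constants $\sigma_+>0>\sigma_-$. For small $\delta>0$, the set $\Omega_-^\delta:=\delta\,\Xi_-$ is an inclusion in $\Omega$. Let $\sigma^\delta$ equal $\sigma_-$ in $\Omega_-^\delta$ and $\sigma_+$ elsewhere. We are concerned with the eigenvalues of the operator
$$
\mathrm A^\delta u=-\operatorname{div}(\sigma^\delta\nabla u),\qquad D(\mathrm A^\delta)=\{u\in \mathrm H^1_0(\Omega)\mid \operatorname{div}(\sigma^\delta\nabla u)\in \mathrm L^2(\Omega)\}.
$$
**Throughout, the contrast $\kappa_\sigma:=\sigma_-/\sigma_+$ is different from $-1$.** Then $\mathrm A^\delta$ is self-adjoint with compact resolvent (see [3, 6], or Proposition 2.1 below). Counted with multiplicity, its eigenvalues form a doubly infinite sequence
$$
\dots\le\lambda^\delta_{-2}\le\lambda^\delta_{-1}<0\le\lambda^\delta_1\le\lambda^\delta_2\le\dots
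$$

Their behaviour as $\delta\to0$ was determined by Chesnel, Claeys and Nazarov [9]. Let $\mu_n>0$ and $\mu_{-n}<0$ be the eigenvalues of the far field and near field operators defined in Section 2. Under an injectivity hypothesis, recalled below as Assumption 1, Theorems 4.1 and 5.1 of [9] state that for fixed $n\ge1$, fixed $\varepsilon\in(0,1)$ and small $\delta$,
$$
|\lambda_n^\delta-\mu_n|\le C\,\delta^{3/2-\varepsilon},\qquad |\lambda^\delta_{-n}-\delta^{-2}\mu_{-n}|\le C\,e^{-\gamma/\delta}\quad(\gamma>0).\tag{1.1}
$$

For positive coefficients, eigenvalue asymptotics with small holes or inclusions are well understood [2, 11]. For sign-changing coefficients, the basic variational tool is the T-coercivity method [4, 5], and localisation of eigenfunctions is studied in [8, 9]. The whole-space operator was recently analysed by layer potentials in [10], including contrasts for which injectivity fails.

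The only proof of (1.1) that we know is the one in [9]. It builds an approximate inverse of $\mathrm A^\delta$ in weighted spaces, using Kondratiev theory and $\mathrm H^2$ regularity up to the interface. It then treats the negative spectrum by an inverse reduction, a direct reduction with a bootstrap, and a separate argument to match the indices.

The present proof needs no weighted elliptic theory, no regularity at the interface and no approximate inverse. It rests on Proposition 3.1, which bounds the indefinite energy from below by the residual of the equation in a fixed ball. This gives both a uniform inf-sup condition and a uniform spectral gap below zero. The inf-sup condition settles the positive spectrum through the max-min principle. Thanks to the gap, the two reductions and the matching of indices become one lemma, applied twice.

Several ingredients are borrowed, and are proved again here for completeness. Lemma 2.1 is the T-coercivity construction of [4, 5]. Identity (3.5) is of a type familiar in small-volume asymptotics [7]. Lemma 5.1 is an Agmon estimate [1], also used in [9]. Cutting off eigenfunctions follows [9], and Lemma A is the lemma on near eigenvalues [12] with multiplicities. To our knowledge, Proposition 3.1 and the way it is used are new. Only textbook facts are taken for granted: the Sobolev, Hardy, Poincaré and Rellich theorems, $\mathrm H^2$ regularity for the Dirichlet Laplacian, the decay of harmonic functions, and basic spectral theory.

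Section 2 introduces the limit problems, and Section 3 proves the energy inequality and applies it to the source term problem. The main results are Theorem 4.1, which gives the first estimate in (1.1) with $\delta^2$ in place of $\delta^{3/2-\varepsilon}$, and Theorem 5.1, which gives the second without Assumption 1. The latter answers, for the negative spectrum, the question left open in [9, Remark 2.3].

## 2. Limit problems

We write $(\cdot,\cdot)_\omega$ and $\|\cdot\|_\omega$ for the inner product and norm of $\mathrm L^2(\omega)$, and omit $\omega$ when it is $\mathbb R^3$. Functions in $\mathrm L^2(\omega)$ or $\mathrm H^1_0(\omega)$ are extended by zero. The open ball of centre $O$ and radius $r$ is $\mathbb B_r$, and $d:=\operatorname{dist}(O,\partial\Omega)$. Replacing $(\Xi_-,\delta)$ by $(s\,\Xi_-,\delta/s)$ affects neither the hypotheses nor the conclusions, so we assume $\overline{\Xi_-}\subset\mathbb B_1$. The constants $c,C>0$ may change from line to line and never depend on $\delta$.

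### 2.1 Far field operator

Let $\mathrm A^0:=-\sigma_+\Delta$ with domain $\mathrm H^2(\Omega)\cap \mathrm H^1_0(\Omega)$, and let $0<\mu_1\le\mu_2\le\dots$ be its eigenvalues. Hölder's inequality and the embedding $\mathrm H^1(\Omega)\subset \mathrm L^6(\Omega)$ give
$$
\|\nabla(\mathrm A^0)^{-1}f\|_{\Omega^\delta_-}\le|\Omega^\delta_-|^{1/3}\,\|\nabla(\mathrm A^0)^{-1}f\|_{\mathrm L^6(\Omega)}\le C\,\delta\,\|f\|_\Omega.\tag{2.1}
$$

### 2.2 Near field operator

Set $\xi:=x/\delta$, $\rho:=|\xi|$, $\Gamma:=\partial\Xi_-$, $\Xi_+:=\mathbb R^3\setminus\overline{\Xi_-}$, and $\sigma^\infty:=\sigma_\pm$ in $\Xi_\pm$. Let $\mathrm X\subset \mathrm L^6(\mathbb R^3)$ be the completion of $\mathscr C_0^\infty(\mathbb R^3)$ for the norm $\|\nabla\cdot\|$. Define
$$
a(u,v):=(\sigma^\infty\nabla u,\nabla v),\qquad \mathrm K:=\{w\in \mathrm X\mid a(w,v)=0\ \text{ for all } v\in \mathrm X\}.
$$
The hypothesis of [9] reads as follows.

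**Assumption 1.** *For some $\beta\in(1/2,3/2)$, the equation $\operatorname{div}(\sigma^\infty\nabla w)=0$ in $\mathbb R^3$ has no nonzero solution such that $(1+\rho)^{\beta-2}w$ and $(1+\rho)^{\beta-1}\nabla w$ are square integrable.*

This is equivalent to $\mathrm K=\{0\}$. Indeed, any $w\in \mathrm K$ is harmonic for $\rho>1$ and lies in $\mathrm L^6$, so $w=O(\rho^{-1})$ and $\nabla w=O(\rho^{-2})$. It therefore meets the integrability conditions for every $\beta<3/2$. Conversely, for $\beta=1$ these conditions describe $\mathrm X$, by Hardy's inequality.

For an open set $U\supset\mathbb B_1$, bounded or not, define in $\mathrm L^2(U)$
$$
\mathrm B_Uu=-\operatorname{div}(\sigma^\infty\nabla u),\qquad D(\mathrm B_U)=\{u\in \mathrm H^1_0(U)\mid\operatorname{div}(\sigma^\infty\nabla u)\in \mathrm L^2(U)\}.
$$
The near field operator is $\mathrm B^\infty:=\mathrm B_{\mathbb R^3}$. The rescaled domain $\Xi^\delta:=\delta^{-1}\Omega$ contains $\mathbb B_{d/\delta}$, and $\mathrm B_{\Xi^\delta}$ is unitarily equivalent to $\delta^2\mathrm A^\delta$.

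The condition $\kappa_\sigma\ne-1$ enters only through the next lemma.

**Lemma 2.1.** *There is a bounded linear map $S:\mathrm X\to \mathrm H^1_0(\mathbb B_1)$ such that*
$$
c\,\|\nabla u\|^2\le\operatorname{Re}a(u,u+Su)+C\,\|u\|^2_{\mathbb B_1}\qquad\text{for all }u\in \mathrm X.\tag{2.2}
$$

*Proof.* Let $\sigma_*<\sigma^*$ be the numbers $\sigma_+$ and $|\sigma_-|$ in increasing order, and choose $q>1$ with $q^2<\sigma^*/\sigma_*$. Let $\nu$ be the unit normal to $\Gamma$. In a tubular neighbourhood $\mathcal N\subset\mathbb B_1$ of $\Gamma$, consider the reflection $\theta(y+s\nu(y)):=y-s\nu(y)$, $y\in\Gamma$. It exchanges the two sides of $\Gamma$, and its differential is orthogonal at each point of $\Gamma$. Hence, if $\mathcal N$ is thin enough, a change of variables gives $\|\nabla(u\circ\theta)\|_{\mathcal N\cap\Xi_\pm}\le q\,\|\nabla u\|_{\Xi_\mp}$.

Take $\zeta\in\mathscr C^\infty_0(\mathcal N;[0,1])$ equal to $1$ on $\Gamma$, and put $\tilde u:=\zeta\,(u\circ\theta)$. Then $\tilde u=u$ on $\Gamma$ and
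$$
\|\nabla\tilde u\|_{\Xi_\pm}\le q\,\|\nabla u\|_{\Xi_\mp}+C\,\|u\|_{\mathbb B_1}.
$$
Define $Tu$ by
$$
(Tu|_{\Xi_+},\,Tu|_{\Xi_-}):=\begin{cases}(u,\ -u+2\tilde u)&\text{if }|\sigma_-|<\sigma_+,\\ (u-2\tilde u,\ -u)&\text{if }|\sigma_-|>\sigma_+.\end{cases}
$$
The two traces on $\Gamma$ agree, and $Tu=u$ outside a compact subset of $\mathbb B_1$. So $S:=T-\mathrm{Id}$ is bounded from $\mathrm X$ to $\mathrm H^1_0(\mathbb B_1)$.

Let $p_*$ and $p^*$ be the $\mathrm L^2$ norms of $\nabla u$ on the sides where $|\sigma^\infty|$ equals $\sigma_*$ and $\sigma^*$ respectively. In both cases,
$$
\operatorname{Re}a(u,Tu)\ge\sigma_*p_*^2+\sigma^*(p^*)^2-2\sigma_*p_*\big(q\,p^*+C\|u\|_{\mathbb B_1}\big).
$$
The part that is quadratic in $(p_*,p^*)$ is positive definite, since $q^2\sigma_*<\sigma^*$. Young's inequality now gives (2.2). ∎

**Proposition 2.1.** *For every open set $U\supset\mathbb B_1$, the operator $\mathrm B_U$ is self-adjoint, and its spectral subspaces for $(-\infty,0)$ and $(0,+\infty)$ have infinite dimension. With $C$ independent of $U$,*
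$$
\|u\|_{\mathrm H^1}\le C\,(\|\mathrm B_Uu\|+\|u\|)\qquad\text{for all }u\in D(\mathrm B_U).\tag{2.3}
$$
*In particular, the resolvent is compact if $U$ is bounded.*

*Proof.* Equip $\mathrm H^1_0(U)$ with the full $\mathrm H^1$ norm, and denote by $\|\cdot\|_{-1}$ the norm of its antidual. For $u\in \mathrm H_0^1(U)$, let $\ell_zu$ be the functional $v\mapsto a(u,v)-z(u,v)$. Since $u+Su\in \mathrm H^1_0(U)$, estimate (2.2) gives
$$
\|u\|_{\mathrm H^1}\le C\,(\|\ell_0u\|_{-1}+\|u\|),
$$
which contains (2.3).

For $z=\pm i$ we have $\|\ell_0u\|_{-1}\le\|\ell_zu\|_{-1}+\|u\|$. Taking the imaginary part of $(\ell_zu)(u)$ also gives $\|u\|^2\le\|\ell_zu\|_{-1}\|u\|_{\mathrm H^1}$. Therefore $\|u\|_{\mathrm H^1}\le C\|\ell_zu\|_{-1}$. The maps $\ell_i$ and $\ell_{-i}$ are adjoint to each other and bounded below, so they are onto. Thus $\mathrm B_U\pm i$ are onto. As $\mathrm B_U$ is symmetric and its domain contains $\mathscr C_0^\infty(U\setminus\Gamma)$, it is self-adjoint.

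Finally, the form $(\mathrm B_Uv,v)$ is negative definite on $\mathscr C^\infty_0(\Xi_-)$ and positive definite on $\mathscr C^\infty_0(U\cap\Xi_+)$. Both spaces have infinite dimension, hence so do the two spectral subspaces. ∎

## 3. Analysis of the source term problem

### 3.1 A stability estimate

For $u\in \mathrm X$ and $r\ge1$, we measure $\operatorname{div}(\sigma^\infty\nabla u)$ in $\mathbb B_r$ by
$$
N_r(u):=\sup\{\,|a(u,v)|\ :\ v\in \mathrm H^1_0(\mathbb B_r),\ \|\nabla v\|\le1\,\}.
$$
The following inequality does not require Assumption 1.

**Proposition 3.1.** *There is $R\ge1$ such that*
$$
a(u,u)+R\,N_R(u)^2\ \ge\ R^{-1}\operatorname{dist}_{\mathrm X}(u,\mathrm K)^2\qquad\text{for all }u\in \mathrm X.\tag{3.1}
$$

*Proof.* Neither side changes when an element of $\mathrm K$ is added to $u$, so it suffices to consider $u\in \mathrm K^\perp$. If no $R$ works, then for each integer $k\ge1$ there is $u_k\in \mathrm K^\perp$ with
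$$
\|\nabla u_k\|=1,\qquad a(u_k,u_k)+k\,N_k(u_k)^2<1/k.
$$
Since $a(u_k,u_k)\ge\sigma_-$, we get $N_k(u_k)\to0$. Along a subsequence, $u_k$ converges to some $u\in \mathrm K^\perp$, weakly in $\mathrm X$ and strongly in $\mathrm L^2(\mathbb B_1)$. For $v\in\mathscr C_0^\infty(\mathbb R^3)$ and large $k$, we have $|a(u_k,v)|\le N_k(u_k)\|\nabla v\|$. Hence $u\in \mathrm K$, and so $u=0$. Now (2.2) yields
$$
c\le a(u_k,u_k)+|a(u_k,Su_k)|+C\|u_k\|^2_{\mathbb B_1}\le \frac1k+C\,N_k(u_k)+C\|u_k\|^2_{\mathbb B_1}\longrightarrow0,
$$
a contradiction. ∎

This value of $R$ is kept for the rest of the paper. Note that $\Xi^\delta\supset\mathbb B_R$ when $\delta\le d/R$.

**Corollary 3.1.** *Under Assumption 1, for $\delta\le d/R$ and $u\in \mathrm H^1_0(\Omega)$,*
$$
\|\nabla u\|_\Omega\le2R\sup_{\varphi\in \mathrm H^1_0(\Omega)\setminus\{0\}}\frac{|(\sigma^\delta\nabla u,\nabla\varphi)_\Omega|}{\|\nabla\varphi\|_\Omega}.\tag{3.2}
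$$

*Proof.* The inequality is invariant under dilations, so we may prove it in $\Xi^\delta$ for the form $a$. Call $N$ the supremum. Then $a(u,u)\le N\|\nabla u\|$ and $N_R(u)\le N$. As $\mathrm K=\{0\}$, (3.1) gives $\|\nabla u\|^2\le RN\|\nabla u\|+(RN)^2$, whence $\|\nabla u\|\le2RN$. ∎

### 3.2 Error estimate for the source term problem

**Proposition 3.2.** *Under Assumption 1, $\mathrm A^\delta$ is invertible for $\delta\le d/R$, and for all $f\in \mathrm L^2(\Omega)$,*
$$
\big|\big((\mathrm A^\delta)^{-1}f-(\mathrm A^0)^{-1}f,\,f\big)_\Omega\big|\le C\,\|\nabla(\mathrm A^0)^{-1}f\|^2_{\Omega^\delta_-}\le C\,\delta^2\|f\|^2_\Omega.\tag{3.3}
$$

*Proof.* The operator $\mathrm A^\delta$ is injective by (3.2) and has compact resolvent, so it is invertible. Put $u:=(\mathrm A^\delta)^{-1}f$ and $v:=(\mathrm A^0)^{-1}f$. For $\varphi\in \mathrm H^1_0(\Omega)$,
$$
(\sigma^\delta\nabla(u-v),\nabla\varphi)_\Omega=(\sigma_+-\sigma_-)(\nabla v,\nabla\varphi)_{\Omega^\delta_-}.\tag{3.4}
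$$
By (3.2), $\|\nabla(u-v)\|_\Omega\le C\|\nabla v\|_{\Omega^\delta_-}$, and therefore $\|\nabla u\|_{\Omega^\delta_-}\le C\|\nabla v\|_{\Omega^\delta_-}$. Moreover, $(u,f)_\Omega=\sigma_+(\nabla u,\nabla v)_\Omega$ and $(v,f)_\Omega=(f,v)_\Omega=(\sigma^\delta\nabla u,\nabla v)_\Omega$. Subtracting,
$$
(u-v,f)_\Omega=(\sigma_+-\sigma_-)(\nabla u,\nabla v)_{\Omega^\delta_-}.\tag{3.5}
$$
This proves the first inequality in (3.3). The second is (2.1). ∎

## 4. Study of the positive spectrum

**Theorem 4.1.** *Suppose that $\kappa_\sigma\ne-1$ and that Assumption 1 is satisfied. There is $C>0$ with the following property: for every $n\ge1$ there is $\delta_0>0$ such that*
$$
|\lambda^\delta_n-\mu_n|\le C\,\mu_n^2\,\delta^2\qquad\text{for all }\delta\in(0,\delta_0].
$$

*Proof.* If a compact self-adjoint operator $G$ has infinitely many positive eigenvalues, the $n$-th largest is
$$
\max_{\dim V=n}\ \min_{f\in V,\ \|f\|=1}(Gf,f),
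$$
whether or not $G$ also has negative eigenvalues. This number is $1/\lambda_n^\delta$ for $G=(\mathrm A^\delta)^{-1}$ and $1/\mu_n$ for $G=(\mathrm A^0)^{-1}$. So (3.3) gives $|1/\lambda^\delta_n-1/\mu_n|\le C\delta^2$, with $C$ independent of $n$. As soon as $C\delta^2\mu_n\le1/2$, it follows that $\lambda^\delta_n\le2\mu_n$, and then $|\lambda_n^\delta-\mu_n|\le2C\mu_n^2\delta^2$. ∎

**Remark 4.1.** For fixed $n$, the error is in fact $O(\delta^3)$. Let $\Pi$ be the spectral projector of $\mathrm A^0$ for $[0,\mu_n]$. The eigenfunctions of $\mathrm A^0$ have bounded gradients, so the middle term of (3.3) is at most $C_n\delta^3\|\Pi f\|_\Omega^2+C\delta^2\|f-\Pi f\|_\Omega^2$. Thus $(\mathrm A^\delta)^{-1}$ lies between the two operators
$$
(\mathrm A^0)^{-1}\pm\big(C_n\delta^3\,\Pi+C\delta^2(\mathrm{Id}-\Pi)\big).
$$
Both are diagonal in an eigenbasis of $\mathrm A^0$, and for small $\delta$ their $n$-th max-min values are $1/\mu_n\pm C_n\delta^3$.

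## 5. Study of the negative spectrum

Assumption 1 is not used in this section. We set
$$
g:=R^{-3},\qquad \gamma_0:=\tfrac12\sqrt{g/\sigma_+}.
$$
No constant below depends on the sets $U$, $U'$ or on the radius $L$.

### 5.1 Spectral gap and localisation

**Proposition 5.1.** *For every open set $U\supset\mathbb B_R$, the negative spectrum of $\mathrm B_U$ consists of eigenvalues $-t_n(U)$, $n\ge1$, repeated according to multiplicity, with*
$$
g\le t_1(U)\le t_2(U)\le\dots\longrightarrow+\infty.
$$

*Proof.* Let $u\in D(\mathrm B_U)$. Poincaré's inequality in $\mathbb B_R$ gives $N_R(u)\le R\,\|\mathrm B_Uu\|_{\mathbb B_R}$. Hence, by (3.1),
$$
(\mathrm B_Uu,u)+R^3\,\|\mathrm B_Uu\|^2_{\mathbb B_R}\ge0.\tag{5.1}
$$
By the spectral theorem, every point $\lambda$ of the spectrum satisfies $\lambda+R^3\lambda^2\ge0$. So the spectrum does not meet $(-g,0)$.

For $M>g$, let $E$ be the spectral subspace of $\mathrm B_U$ for $[-M,-g]$. The operator $\mathrm B_U$ maps $E$ boundedly into itself. By (2.3) and Rellich's theorem, the map $u\mapsto(\mathrm B_Uu)|_{\mathbb B_R}$ is therefore compact from $E$ to $\mathrm L^2(\mathbb B_R)$. It is also bounded below, because (5.1) gives $g\|u\|^2\le R^3\|\mathrm B_Uu\|^2_{\mathbb B_R}$ on $E$. Thus $\dim E<\infty$. Proposition 2.1 shows that there are infinitely many negative eigenvalues. ∎

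In this notation, the negative eigenvalues of $\mathrm B^\infty$ and $\mathrm A^\delta$ are
$$
\mu_{-n}:=-t_n(\mathbb R^3),\qquad \lambda^\delta_{-n}=-\delta^{-2}\,t_n(\Xi^\delta).\tag{5.2}
$$

**Lemma 5.1.** *Let $U\supset\mathbb B_R$ and $\mathrm B_Uw=-tw$ with $t>0$. For all $L\ge1$,*
$$
\|w\|_{\mathrm H^1(\{\rho>L\})}\le C\,(1+t)\,e^{-\gamma_0L}\,\|w\|.
$$

*Proof.* We may assume $w\ne0$, so that $t\ge g$. The function $\phi:=\gamma_0\,(\min\{\max\{\rho,1\},L\}-1)$ is bounded, vanishes on $\mathbb B_1$, and satisfies $|\nabla\phi|\le\gamma_0$. Put
$$
I:=\int_{\Xi_+}e^{2\phi}\big(\sigma_+|\nabla w|^2+t|w|^2\big)\,d\xi.
$$
Test the equation with $e^{2\phi}w\in \mathrm H^1_0(U)$. Since $2\sigma_+\gamma_0\le\sqrt{\sigma_+t}$, we obtain
$$
I-|\sigma_-|\,\|\nabla w\|^2_{\Xi_-}\le2\sigma_+\gamma_0\int_{\Xi_+}e^{2\phi}|w|\,|\nabla w|\,d\xi\le\frac I2.
$$
With (2.3), this gives $I\le C(1+t)^2\|w\|^2$. The lemma follows, because $t\ge g$ and $\phi=\gamma_0(L-1)$ for $\rho>L$. ∎

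### 5.2 Inverse and direct reductions

Fix $\psi\in\mathscr C_0^\infty(\mathbb B_2;[0,1])$ equal to $1$ on $\mathbb B_1$, and set $\psi_L:=\psi(\cdot/L)$. The two sets in the next lemma satisfy the same hypothesis, so it covers both reductions.

**Lemma 5.2.** *Given $n\ge1$ and $M>0$, there are $C>0$ and $L_0\ge R$ such that, for all $L\ge L_0$ and all open sets $U,U'$ containing $\mathbb B_{2L}$,*
$$
t_n(U)\le M\quad\Longrightarrow\quad t_n(U')\le t_n(U)+C\,e^{-\gamma_0L}.
$$

*Proof.* Write $t:=t_n(U)$ and $\eta:=e^{-\gamma_0L}$. Let $m:=-(t+g)/2$ and $r:=(t-g)/2$ be the centre and the radius of the interval $[-t,-g]$. Let $F$ be spanned by orthonormal eigenfunctions of $\mathrm B_U$ for $-t_1(U),\dots,-t_n(U)$. These eigenvalues lie in $[-t,-g]$. Using also Lemma 5.1, we get for all $w\in F$
$$
\|(\mathrm B_U-m)w\|\le r\,\|w\|,\qquad\|w\|_{\mathrm H^1(\{\rho>L\})}\le C\eta\,\|w\|.
$$
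The derivatives of $\psi_L$ are bounded uniformly in $L\geq1$ and vanish on $\mathbb B_L\supset\overline{\Xi_-}$. So $v:=\psi_Lw$ belongs to $D(\mathrm B_{U'})$, and
$$
(\mathrm B_{U'}-m)v=\psi_L(\mathrm B_U-m)w-\sigma_+\big(2\nabla\psi_L\cdot\nabla w+w\,\Delta\psi_L\big).
$$
Consequently,
$$
\|(\mathrm B_{U'}-m)v\|\le(r+C\eta)\|w\|,\qquad \|v\|\ge(1-C\eta)\|w\|.
$$
For large $L$, the space $\psi_LF$ thus has dimension $n$. Since $r\le M$, its elements satisfy $\|(\mathrm B_{U'}-m)v\|\le(r+C'\eta)\|v\|$, where $C'$ does not depend on $U$, $U'$ or $L$.

By Lemma A in the Appendix, the spectral subspace of $\mathrm B_{U'}$ for $[-t-C'\eta,\,-g+C'\eta]$ has dimension at least $n$. Choose $L_0$ so large that $C'\eta<g$. This interval then lies in $(-\infty,0)$, and it contains at least $n$ negative eigenvalues of $\mathrm B_{U'}$. Hence $t_n(U')\le t+C'\eta$. ∎

### 5.3 Conclusion

**Theorem 5.1.** *Suppose that $\kappa_\sigma\ne-1$. There is $\gamma>0$ with the following property: for every $n\ge1$ there are $C,\delta_0>0$ such that*
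$$
|\lambda^\delta_{-n}-\delta^{-2}\mu_{-n}|\le C\,e^{-\gamma/\delta}\qquad\text{for all }\delta\in(0,\delta_0].
$$

*Proof.* Take $M:=t_n(\mathbb R^3)+1$ and $L:=d/(2\delta)$, so that $\Xi^\delta\supset\mathbb B_{2L}$. For small $\delta$, Lemma 5.2 with $(U,U')=(\mathbb R^3,\Xi^\delta)$ gives
$$
t_n(\Xi^\delta)\le t_n(\mathbb R^3)+Ce^{-\gamma_0L}\le M.
$$
We may therefore apply it again with $(U,U')=(\Xi^\delta,\mathbb R^3)$, which gives
$$
t_n(\mathbb R^3)\le t_n(\Xi^\delta)+Ce^{-\gamma_0L}.
$$
By (5.2), $|\lambda^\delta_{-n}-\delta^{-2}\mu_{-n}|\le C\delta^{-2}e^{-\gamma_0d/(2\delta)}$. The theorem follows with $\gamma:=\gamma_0d/4$. ∎

**Remark 5.1.** Assumption 1 cannot be removed from Theorem 4.1. Suppose that $0\ne w\in \mathrm K$. The relation $a(w,\psi_L)=0$ shows that the flux of $\nabla w$ through large spheres vanishes. Hence $w=O(\rho^{-2})$ and $\nabla w=O(\rho^{-3})$. With $L=d/(2\delta)$, we get $\|\mathrm B_{\Xi^\delta}(\psi_Lw)\|=O(\delta^{5/2})$, while $\|\psi_Lw\|\to\|w\|>0$. By Lemma A, $\mathrm A^\delta$ has an eigenvalue of size $O(\delta^{1/2})$, and by Proposition 5.1 it is nonnegative for small $\delta$. So $\lambda^\delta_1$ tends to $0$ rather than to $\mu_1$.

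## Appendix

**Lemma A.** *Let $B$ be a self-adjoint operator, $m\in\mathbb R$ and $r\ge0$. Suppose that $\|(B-m)v\|\le r\|v\|$ for all $v$ in an $n$-dimensional subspace $V$ of $D(B)$. Then the spectral projector of $B$ for $[m-r,m+r]$ has rank at least $n$.*

*Proof.* Otherwise this projector annihilates some nonzero $v\in V$. The spectral measure of $v$ is then carried by $\{\lambda:|\lambda-m|>r\}$, so $\|(B-m)v\|>r\|v\|$. This contradicts the hypothesis. ∎
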